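\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dn}{\Delta_n^2}
\newcommand{\Dw}{\Delta_{\omega_p}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Finite-Length Sequences with Minimal Time-Frequency Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filters and windows should be well localized in time and in frequency, and in practice they have finitely many taps. Parhizkar, Barbotin and Vetterli showed that the infinite sequence of least time spread for a given frequency spread is found by a semi-definite program. We solve the problem for sequences with at most $L$ nonzero taps, for every $L\le\infty$. If $L$ is odd, the optimum is unique and symmetric, and one semi-definite program finds it. If $L$ is even, a one-parameter family of programs is needed, and the symmetry can break. For all large even $L$ we prove that the optimum has linear phase exactly when the frequency spread is at most a threshold, and that this threshold is $2/(\ell L)+O(L^{-2})$, where $\ell=0.6627\ldots$ is the Laplace limit. We also show that the least time-frequency spread achievable with $L$ taps is $\frac14+(4\log L+\log\log L+O(1))/(8L^2)$.
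\end{abstract}

\section{Introduction}

Imagine that we can afford a filter with $L$ taps, that its bandwidth is prescribed, and that we want it to be as concentrated in time as possible. We would like to know which filter is best, whether it has linear phase, and how much we lose by not having more taps.

In continuous time, with concentration measured by variance and no restriction on the support, the answer is classical. The product of the two variances is at least $1/4$, and Gaussians attain this value. For sequences the spectrum is periodic, so we first recall the appropriate notion of frequency spread.

\subsection{Uncertainty principles for sequences}

Let $x$ be a complex sequence, scaled to unit norm, and let $X(e^{j\omega})=\sum_kx_ke^{-j\omega k}$. Its time center, time spread, first trigonometric moment and periodic frequency spread are
\[
\mu_n=\sum_kk|x_k|^2,\quad \Dn=\sum_k(k-\mu_n)^2|x_k|^2,\quad
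\tau(x)=\sum_kx_kx_{k+1}^*,\quad \Dw=\frac1{|\tau(x)|^2}-1 .
\]
Let $\|x\|_0$ be the number of nonzero entries. Breitenberger's inequality \cite{Bre85} states that
\begin{equation}\label{eq:bre}
\eta_p=\Dn\,\Dw\ge\tfrac14\qquad\text{if }\|x\|_0>1 .
\end{equation}
We call two sequences \emph{equivalent} if they differ by a nonzero factor, a shift of the index and a modulation $x_k\mapsto e^{j\omega_0k}x_k$. Equivalent sequences have the same spreads.

\subsection{Contribution}

For $2\le L\le\infty$ we study the problem
\begin{equation}\label{eq:P}
\text{minimize }\Dn\quad\text{subject to}\quad \Dw=\sigma^2,\quad\|x\|_0\le L .
\end{equation}
\begin{definition}
A solution of \eqref{eq:P} is a \emph{maximally compact sequence of length $L$}.
\end{definition}

The case $L=\infty$ is the subject of \cite{PBV15}. There the time center is moved to zero, after which the time spread is a quadratic form and the problem becomes a semi-definite program (SDP). That paper also remarks that the same algorithm can accommodate a length constraint. However, the center is moved by a fractional delay, and a fractional delay does not preserve finite support. For finite $L$ the position of the center relative to the taps is therefore an unknown, and the problem is not convex in it.

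We show that the answer depends on the parity of $L$. For odd $L$, the center is the middle tap and the truncated SDP is exact. For even $L$ there are two competing effects: the truncation favors the middle of the window, which lies between two taps, while the integer grid favors a tap. For large $L$ we prove that this competition produces a single transition from symmetric to asymmetric optimizers, and we locate it. Finally, we determine the best constant in \eqref{eq:bre} for $L$ taps up to an error $O(L^{-2})$.

\subsection{Related Work}

The closest work is \cite{PBV15}, which gives the SDP for $L=\infty$, identifies the optimal spectra as Mathieu functions, and bounds the optimal value. Mathieu functions had also appeared as minimum uncertainty states for angle and angular momentum \cite{HRB06}. Busch, Kiukas and Werner \cite{BKW18} obtain the infinite-length tradeoff curve from a ground state problem and derive explicit lower bounds. Their reference point for the integer variable is an integer. Englert \cite{Eng23} discusses the difference between this convention and the variance. We use the same reduction to ground states.

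For finite length, trigonometric polynomials that approach equality in \eqref{eq:bre} are constructed in \cite{PQRS03}, following the theta function construction of \cite{PQ99}. Rauhut \cite{Rau05} minimizes the periodic spread alone for a given degree. Starosielec and H\"agele \cite{SH14} compute finite windows that are optimal for the non-periodic (RMS) bandwidth. We are not aware of an earlier determination of the optimal center in \eqref{eq:P}.

Our main tool for locating the center is a form of the second Griffiths inequality from statistical mechanics. We prove it by Ginibre's method of duplicate variables \cite{Gin70}. Other inequalities of this type for Schr\"odinger operators appear in \cite{Miy16}.

\section{Main Results}

We label the taps symmetrically, by
\[
\Lambda_L=\{-\tfrac{L-1}2,\ -\tfrac{L-1}2+1,\ \dots,\ \tfrac{L-1}2\},\qquad\Lambda_\infty=\Z .
\]
For even $L$ the labels are half-integers. On $\Lambda_L$ let $A_\mu=\operatorname{diag}((k-\mu)^2)$, and let $B$ have entries $B_{k,k\pm1}=1/2$ and zeros elsewhere. Put $\alpha=(1+\sigma^2)^{-1/2}$.

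The largest eigenvalue of $B$ is $\alpha_L=\cos\frac\pi{L+1}$, and we set $\alpha_\infty=1$. Thus \eqref{eq:P} is infeasible if $\alpha>\alpha_L$. For finite $L$ and $\alpha=\alpha_L$, only the sine window is feasible, up to equivalence. We call $\sigma$ \emph{admissible} if $\alpha<\alpha_L$, that is, if $\sigma>\tan\frac\pi{L+1}$. For real $\mu$ consider the SDP
\begin{equation}\label{eq:SDP}
V_L(\mu)=\min\{\tr(A_\mu Y):\ \tr(BY)=\alpha,\ \tr Y=1,\ Y\succeq0\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $2\le L\le\infty$ and let $\sigma$ be admissible.
\begin{enumerate}
\item[(a)] If $L$ is odd or infinite, the optimal value of \eqref{eq:P} is $V_L(0)$. At $\mu=0$ the program \eqref{eq:SDP} has a unique solution. It equals $xx^T$ with $x$ positive and symmetric, and $x$ is the only maximally compact sequence of length $L$ up to equivalence.
\item[(b)] If $L$ is even, the optimal value is $\min_{0\le\mu\le1/2}V_L(\mu)$, and it is strictly smaller than $V_L(k)$ for every tap $k$. At each minimizing $\mu$ the program has a unique solution. It equals $xx^T$ with $x$ positive and $\mu_n(x)=\mu$. Up to equivalence, these sequences and their mirror images $(x_{-k})$ are exactly the maximally compact sequences of length $L$.
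\end{enumerate}
\end{theorem}

The case $L=\infty$ gives the main theorem of \cite{PBV15}. A positive sequence has linear phase exactly when it is symmetric, so for odd $L$ linear phase costs nothing. For even $L$ it can be costly.

\begin{example}\label{ex:three}
A symmetric sequence of even length has $\Dn\ge1/4$. If $\alpha<1/2$, a two-tap sequence with $\tau=\alpha$ has $\Dn=\alpha^2<1/4$. If $\alpha=1/2$, which is admissible only for $L\ge3$, the sequence $(\sqrt{v/2},\sqrt{1-v},\sqrt{v/2})$ with $v=(2-\sqrt2)/4$ has $\tau=1/2$ and $\Dn=v<1/4$.
\end{example}

In particular, for $L=2$ and admissible $\sigma$ the optimum is never symmetric. The next theorem shows that the loss of symmetry persists down to much smaller frequency spreads. Let $\ell=0.66274\ldots$ be the Laplace limit, the positive root of $\ell e^{\sqrt{1+\ell^2}}=1+\sqrt{1+\ell^2}$.

\begin{theorem}\label{thm:even}
There is an absolute constant $L_0$ such that, for $L=4$ and for every even $L\ge L_0$, there is an admissible $\sigma_L$ with the following properties.
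\begin{enumerate}
\item[(a)] For admissible $\sigma\le\sigma_L$ there is exactly one maximally compact sequence of length $L$ up to equivalence. It is symmetric and is given by \eqref{eq:SDP} at $\mu=0$.
\item[(b)] For $\sigma>\sigma_L$ there are exactly two. They are mirror images of each other, and neither has linear phase.
\end{enumerate}
Moreover $\sigma_4^2=0.884\ldots$, and
\[
\sigma_L^2=\frac2{\ell L}+O(L^{-2})\qquad(L\to\infty).
\]
\end{theorem}

\begin{remark}
We have not computed $L_0$. For the finitely many even lengths $6\le L<L_0$, Theorem~\ref{thm:main} still gives all optimizers, but we do not prove that the transition occurs only once.
\end{remark}

The last theorem measures how close $L$ taps can come to Heisenberg's bound.

\begin{theorem}\label{thm:bounds}
Every sequence with $\Dw=\sigma^2<\infty$ satisfies
\begin{equation}\label{eq:lower}
\eta_p>\frac14+\frac{\sigma^2}{8+4\sigma^2}.
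\end{equation}
Furthermore, as $L\to\infty$,
\begin{equation}\label{eq:etaL}
\inf_{2\le\|x\|_0\le L}\eta_p(x)=\frac14+\frac{4\log L+\log\log L+O(1)}{8L^2}.
\end{equation}
\end{theorem}

The right side of \eqref{eq:lower} is $\frac14+\frac{\sigma^2}8+O(\sigma^4)$ for small $\sigma$ and tends to $\frac12$ for large $\sigma$. It therefore matches the upper bounds of \cite{PBV15} at both ends, whereas the closed-form lower bound given there tends to $0$ with $\sigma$. For comparison with \eqref{eq:etaL}, the binomial window of length $L$ has $\eta_p=\frac14+\frac1{4L-6}$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Properties of Ground States}

For $h>0$ let $E_L(\mu,h)$ be the lowest eigenvalue of $H=A_\mu-2hB$ on $\ell^2(\Lambda_L)$. For $L=\infty$ this operator has compact resolvent. By the Perron--Frobenius theorem, $E_L$ is simple and has a positive unit eigenvector, the \emph{ground state}. Let $M_L(\mu,h)$ and $\tau_L(\mu,h)$ be its time center and trigonometric moment. By perturbation theory \cite[Ch.~VII]{Kat76}, these functions are real analytic, and
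\begin{equation}\label{eq:FH}
\partial_\mu E_L=2(\mu-M_L),\qquad\partial_hE_L=-2\tau_L .
\end{equation}
Also, $E_L$ is even in $\mu$ and concave in $h$.

Call $\mu$ \emph{degenerate} if it lies midway between two adjacent taps and $\alpha\le1/2$. In that case $V_L(\mu)=1/4$, because $A_\mu\succeq I/4$ and the two nearest taps carry a feasible sequence. By Example~\ref{ex:three}, this is larger than the optimal value of \eqref{eq:P}.

\begin{lemma}\label{lem:dual}
For all $\mu$ and all $h>0$ we have $V_L(\mu)\ge E_L(\mu,h)+2h\alpha$. If $\tau_L(\mu,h)=\alpha$, then equality holds, and the only solution of \eqref{eq:SDP} is $xx^T$, where $x$ is the ground state. Such an $h$ exists whenever $\mu$ is not degenerate.
\end{lemma}
\begin{proof}
A feasible $Y$ satisfies $\tr(A_\mu Y)=\tr(HY)+2h\alpha\ge E_L+2h\alpha$, with equality exactly when $Y=xx^T$. This proves the first two claims.

As $h\to\infty$ we have $E_L/h\to-2\alpha_L$, and hence $\tau_L\to\alpha_L$. As $h\to0$, the ground state concentrates on the taps nearest to $\mu$. So $\tau_L\to0$ if there is one such tap, and $\limsup\tau_L\le1/2$ if there are two. The intermediate value theorem gives the last claim.
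\end{proof}

Write $e(\nu,h)=E_\infty(\nu,h)$. If $x$ is the corresponding ground state, then $\psi(\omega)=\sum_kx_ke^{-j(k-\nu)\omega}$ solves Mathieu's equation
\begin{equation}\label{eq:mathieu}
\psi''+(e(\nu,h)+2h\cos\omega)\psi=0,\qquad\psi(\omega+2\pi)=e^{2\pi j\nu}\psi(\omega).
\end{equation}
Thus $e(\cdot,h)$ is the first band function of this equation. By Floquet theory \cite[\S XIII.16]{RS78}, it is even, $1$-periodic and strictly increasing on $[0,\frac12]$, and
\begin{equation}\label{eq:hill}
\Gamma_h(e(\nu,h))=\cos2\pi\nu
\end{equation}
for an entire function $\Gamma_h$, half of Hill's discriminant. Differentiating \eqref{eq:hill} twice shows that $\partial_\nu^2e(0,h)$ is nonzero, hence positive.

For finite $L$ let $\bar E(\mu,h)$ be the lowest eigenvalue on the full lattice $\Lambda_L+\Z$. It equals $e(\mu,h)$ for odd $L$ and $e(\mu+\frac12,h)$ for even $L$. As $L\to\infty$ with fixed parity, $E_L$ decreases to $\bar E$ and the ground states converge. The cost of truncation is
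\[
D_L(\mu,h)=E_L(\mu,h)-\bar E(\mu,h)>0 .
\]

\begin{lemma}\label{lem:griffiths}
If $L<L'<\infty$ have the same parity, then $E_L-E_{L'}$ is nondecreasing in $\mu\ge0$. Moreover, $D_L$ is strictly increasing in $\mu\ge0$.
\end{lemma}
\begin{proof}
By \eqref{eq:FH}, the first claim says that $M_L\le M_{L'}$ for $\mu\ge0$. Let $H'$ be the matrix for $L'$, let $P$ be the indicator of $\Lambda_{L'}\setminus\Lambda_L$, and let $\theta\ge0$. On functions of $(k,l)\in\Lambda_{L'}^2$ consider
\[
\mathcal H=H'\otimes I+I\otimes(H'+\theta P).
\]
Its ground state is $y_kx_l$, where $y$ and $x$ are the ground states of $H'$ and $H'+\theta P$.

Use the integer coordinates $k_+=k+l$ and $k_-=k-l$. The square is invariant under a change of sign of either one, so every function on it splits into four components according to parity in $k_+$ and $k_-$. Let $\mathcal C$ be the closed convex cone of functions whose four components are all nonnegative on $\{k_+\ge0,\ k_-\ge0\}$. This cone is closed under products. Each of its elements has a nonnegative sum, since only the even-even component contributes.

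The adjacency operator $\mathcal A$ of the square adds the values at $(k_+\pm1,k_-\pm1)$, with value zero outside the square. It preserves parities, and it also preserves $\mathcal C$. Indeed, a neighbor of a point of the quadrant can leave the quadrant only through a coordinate that equals $0$ at that point. If the component is even in that coordinate, the value at the neighbor can be reflected back. If it is odd, the sum is zero.

For a constant $c$ we have
\[
cI-\mathcal H=h\mathcal A+\Bigl[c-k^2-l^2-2\mu^2-\tfrac\theta2(P_k+P_l)\Bigr]+2\mu k_++\tfrac\theta2(P_k-P_l).
\]
The bracket is even-even, and it is positive for large $c$. The function $k_+$ lies in $\mathcal C$. So does $P_k-P_l$, which is odd-odd and is nonnegative on the quadrant $k\ge|l|$. Hence $cI-\mathcal H$ preserves $\mathcal C$. Applying its normalized powers to the constant function shows that $y_kx_l\in\mathcal C$. Therefore $k_-y_k^2x_l^2\in\mathcal C$, and summing gives $\sum_kky_k^2\ge\sum_llx_l^2$. Letting $\theta\to\infty$ gives $M_{L'}\ge M_L$.

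Letting $L'\to\infty$ shows that $D_L$ is nondecreasing. It is real analytic and tends to infinity with $\mu$, so it is strictly increasing.
\end{proof}

\subsection{Locating the Center}

For every $\mu$ there is a feasible sequence with $x^TA_\mu x=V_L(\mu)$. Its time spread is
\begin{equation}\label{eq:bias}
\Dn=V_L(\mu)-(\mu_n-\mu)^2\le V_L(\mu).
\end{equation}
Conversely, let $x$ be a feasible unit sequence with finite time spread. Take the moduli of its entries. If $L$ is finite, also close the gaps in its support and place the result in $\Lambda_L$. The new sequence $\tilde x$ has $\tau(\tilde x)\ge\alpha$. Its time spread is no larger, since $\Dn=\frac12\sum_{k,l}(k-l)^2|x_k|^2|x_l|^2$. Put $\mu=\mu_n(\tilde x)$. If $\mu$ is degenerate, then $\Dn(x)\ge1/4=V_L(\mu)$ and $x$ is not optimal. Otherwise, with $h$ from Lemma~\ref{lem:dual},
\[
\Dn(x)\ge\tilde x^TA_\mu\tilde x\ge E_L(\mu,h)+2h\alpha=V_L(\mu).
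\]
Equality forces $\tilde x$ to be the ground state. It also forces $x$ to have no gaps and all products $x_kx_{k+1}^*$ to have the same argument, so that $x$ is equivalent to $\tilde x$.

Thus the optimal value is $\inf_\mu V_L(\mu)$. Up to equivalence, the optimizers are the ground states given by Lemma~\ref{lem:dual} at the minimizing $\mu$. By \eqref{eq:bias}, they have $\mu_n=\mu$. It remains to locate these $\mu$.

\emph{Odd or infinite $L$.} For odd $L$ and $\mu\ne0$, Lemma~\ref{lem:griffiths} gives
\[
E_L(\mu,h)=e(\mu,h)+D_L(\mu,h)>e(0,h)+D_L(0,h)=E_L(0,h).
\]
Choosing $h$ with $\tau_L(0,h)=\alpha$ gives $V_L(\mu)>V_L(0)$. For $L=\infty$ the same conclusion holds for $\mu\notin\Z$, since $e(\mu,h)>e(0,h)$, and integer values of $\mu$ only shift the sequence. The ground state at $\mu=0$ is symmetric by uniqueness. This proves (a).

\emph{Even $L$.} Let $|\mu|>1/2$ and $\mu'=\operatorname{dist}(\mu,\Z)$. Since $\bar E$ is even and $1$-periodic, Lemma~\ref{lem:griffiths} gives $E_L(\mu,h)>E_L(\mu',h)$ for all $h$. Hence $V_L(\mu)>V_L(\mu')$ if $\mu'$ is not degenerate. If $\mu'$ is degenerate, then $\mu\in\Z$, and $V_L(\mu)\ge1/4$ exceeds the optimal value. As $V_L$ is even and continuous, its minimum is attained, and only in $[-\frac12,\frac12]$.

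To exclude $\mu=1/2$, let $x$ be a ground state there, and put $\rho_m^\pm=x_{1/2\pm m}/x_{1/2\pm(m-1)}$. Both sequences satisfy $\rho_m=h/(m^2-E_L-h\rho_{m+1})$ for $1\le m<L/2$, with positive denominators. Since $\rho^-_{L/2}>0=\rho^+_{L/2}$, backward induction gives $\rho_m^->\rho_m^+$ for all $1\le m\le L/2$. Thus $\mu_n(x)<1/2$, so $1/2$ is not a minimizer. This proves (b).\qed

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

We treat large $L$ here and $L=4$ in Section~\ref{sec:four}. Put
\[
L=2N,\qquad a=2\sqrt h,\qquad D=D_L(0,h),\qquad\gamma=e(\tfrac12,h)-e(0,h).
\]
In terms of Mathieu's characteristic values, $e(0,h)=a_0(a^2)/4$ and $e(\frac12,h)=b_1(a^2)/4$. The expansions \cite[28.8.1, 28.8.2]{DLMF} therefore give
\begin{equation}\label{eq:dlmf}
e(0,h)=-\frac{a^2}2+\frac a2-\frac1{16}+O(a^{-1}),\qquad\gamma\asymp a^{3/2}e^{-4a}\qquad(a\to\infty).
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants. The letters $c,C$ denote positive constants that may change from line to line.

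The two competing effects have sizes $\gamma$ and $D$, and both are exponentially small near the transition. We first estimate $D$, and then find how each effect depends on $\mu$.

\subsection{The Size of the Truncation Cost}

In this section $k$ is a half-integer, $m$ and $l$ are integers, and $u_{m\pm}$ means $u_{m\pm1/2}$. Suppose that $h(u_{k+1}+u_{k-1})=U_ku_k$ and $h(v_{k+1}+v_{k-1})=\tilde U_kv_k$. Then the Wronskian $W_m=h(u_{m+}v_{m-}-u_{m-}v_{m+})$ satisfies
\begin{equation}\label{eq:W}
W_{k+1/2}-W_{k-1/2}=(U_k-\tilde U_k)u_kv_k .
\end{equation}
Let $x$ and $y$ be the ground states at $\mu=0$ on $\Lambda_L$ and on $\Z+\frac12$, with $x$ extended by zero. Define
\[
r_b(z)=e^{-2\arsinh(z/b)},\qquad J(z)=\int_0^z2\arsinh(v/a)\,dv .
\]

\begin{lemma}\label{lem:size}
Let $a\ge3$ and $N\ge\sqrt a$.
\begin{enumerate}
\item[(i)] For $m\ge0$ we have $r_{a-1}(m)\le y_{m+}/y_{m-}\le r_a(m)$. For $0\le m\le N$ we have $x_{m+}/x_{m-}\le r_a(m)$.
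\item[(ii)] $y_k\le Ca^{-1/4}e^{-J(k-1/2)}$ for $k>0$, and $y_k\asymp a^{-1/4}e^{-J(k)}$ for $0<k\le3a$.
\item[(iii)] $x_k\le Cy_k$ for all $k$, and $x_k\asymp y_k$ for $|k|\le3N/4$.
\item[(iv)] $D\le Ca^{3/2}e^{-2J(N-1)}$. If $N\le2a$, then $D\asymp N\sqrt a\,e^{-2J(N)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi$ be the even positive sequence with $\phi_{m+}/\phi_{m-}=r_b(m)$. With $g(z)=z\sqrt{b^2+z^2}$ we have $r_b=1+2(z^2-g)/b^2$. Hence $h(\phi_{k+1}+\phi_{k-1})=U(k)\phi_k$ for the even function
\[
U(z)=2h+\frac{a^2}{b^2}\Bigl(z^2+\frac14-\frac{g(z+\frac12)-g(z-\frac12)}2\Bigr).
\]
Since $g'''=3b^4(b^2+z^2)^{-5/2}\in(0,3/b]$, we get $U''\le2$ for $b=a$. For $b=a-1$ we get $U''\ge(1+\frac1b)^2(2-\frac3{2b})\ge2$. So on $k>0$ the function $k^2-\bar E-U(k)$ is nondecreasing in the first case and nonincreasing in the second.

The Wronskian of $y$ and $\phi$ vanishes at $m=0$ and at infinity. By \eqref{eq:W}, it is nonpositive for $m\ge0$ in the first case and nonnegative in the second. This proves (i) for $y$. Part (ii) follows by multiplying the ratios and normalizing, because $\log(r_a(m)/r_{a-1}(m))\le2\log\frac a{a-1}$ and $\sum_{m\ge0}e^{-2J(m)}\asymp\sqrt a$.

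Let $f$ be the multiple of $x/y$ with $f_{1/2}=1$. Then $f_{N+1/2}=0$, and \eqref{eq:W} gives
\begin{equation}\label{eq:drop}
f_{m-}-f_{m+}=\frac{D\,\Sigma_m}{hy_{m-}y_{m+}},\qquad\Sigma_m=\sum_{0<k<m}f_ky_k^2\qquad(1\le m\le N).
\end{equation}
These differences are positive and increase with $m$. So $f$ is decreasing and concave, and $1-(k-\frac12)/N\le f_k\le1$. With (ii), this proves the rest of (i) and also (iii). It also shows that $\Sigma_m\le1$, and that $\Sigma_m\ge c$ for $m\ge N/2$. Summing \eqref{eq:drop} now gives
\[
\frac1D\asymp\sum_{m=1}^N\frac1{hy_{m-}y_{m+}} .
\]
The last term alone gives the first bound in (iv). If $N\le2a$, then $J(N)-J(m)\asymp(N-m)N/a$, so the sum is comparable to $a^{-3/2}(a/N)e^{2J(N)}$.
\end{proof}

\subsection{Dependence on the Center}

We work with complex parameters, so that the estimates can be differentiated.

\begin{lemma}\label{lem:shape}
Fix $R\ge2$, let $a$ be large in terms of $R$, and let $N\ge a$. Then the functions
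\[
(1+\tfrac ta)\,E_L\bigl(\mu,\tfrac h{1+t/a}\bigr)\qquad\text{and}\qquad(1+\tfrac ta)\,\bar E\bigl(\mu,\tfrac h{1+t/a}\bigr)
\]
extend holomorphically to $|\mu|,|t|<R$. Their difference $\mathcal D$ satisfies $|\mathcal D|\le Ce^{CN/a}D$. If $N\le2a$, then
\begin{equation}\label{eq:cosh}
\mathcal D(\mu,t)=D\bigl(e^{-qt}\cosh p\mu+O(a^{-1/2})\bigr),
\end{equation}
where $p,q\asymp1$ depend only on $N$ and $a$. The implied constants depend only on $R$.
\end{lemma}
\begin{proof}
For real parameters, the first function is the lowest eigenvalue of $(1+t/a)A_\mu-2hB$. We look for an eigenvalue of the form $E_L(0,h)+\varepsilon$, with $|\varepsilon|\le a^{1/4}$, and an eigenvector of the form $x_kf_k$. For $k>0$, the diagonal of the eigenvalue equation changes by
\[
\delta_k=(1+t/a)(k-\mu)^2-k^2-\varepsilon=-2\mu k+tk^2/a-\varepsilon+O(1+k/a).
\]
By \eqref{eq:W}, the equations at the taps $k>0$ are equivalent to
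\begin{equation}\label{eq:volterra}
f_{m-}-f_{m+}=\sum_{m<k<N}w_{mk}\delta_kf_k,\qquad w_{mk}=\frac{x_k^2}{hx_{m-}x_{m+}}\qquad(0\le m<N).
\end{equation}

\emph{Step 1: the weights.} Put $\hat m=m+\sqrt a$ and $\lambda_m=1+a/\hat m\le2\sqrt a$. With $d=k-m-\frac12$ we have
\[
\sum_{m<l<k}\arsinh(l/a)\ge c\,d\min\{1,(m+d)/a\}\ge c\,(d/\lambda_m-1).
\]
The second inequality follows by considering $d\ge\sqrt a$ and $d<\sqrt a$ separately. Also $r_a(m)\le a^2/(a^2+m^2)$. Hence Lemma~\ref{lem:size}(i) gives
\begin{equation}\label{eq:weights}
w_{mk}\le\frac C{a^2+m^2}\,e^{-c(k-m)/\lambda_m}.
\end{equation}
Since $m+\lambda_m\le2\hat m$ and $\lambda_m(\hat m+\hat m^2/a)=(\hat m+a)^2/a$, it follows that
\begin{equation}\label{eq:sums}
\sum_kw_{mk}\le Ca^{-3/2},\qquad\sum_kw_{mk}\Bigl(k+\frac{k^2}a\Bigr)\le\frac Ca,\qquad\sum_kw_{0k}\frac{k^2}a\le Ca^{-3/2}.
\end{equation}
These bounds remain true if each $w_{mk}$ is multiplied by $e^{c(k-m)/(2\lambda_m)}$, with $c$ from \eqref{eq:weights}.

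\emph{Step 2: the right half.} Solve \eqref{eq:volterra} backward from $f_{N-1/2}=1$, and write $f_{m-}/f_{m+}=1+\beta_m$. Choose $C_1$ so that $\sum_kw_{mk}|\delta_k|\le C_1/(2a)$ for all $m$. Suppose that $|\beta_l|\le C_1/a$ for all $l>m$. Then, for large $a$ and $k>m$,
\[
|f_k/f_{m+}-1|\le e^{2C_1(k-m)/a}-1\le Ca^{-1/2}e^{c(k-m)/(2\lambda_m)} .
\]
By \eqref{eq:volterra} and Step 1,
\begin{equation}\label{eq:beta}
\beta_m=\sum_kw_{mk}\delta_k+O(a^{-3/2}),
\end{equation}
and so $|\beta_m|\le C_1/a$. By backward induction, this bound and \eqref{eq:beta} hold for every $m$. The $\beta_m$ are holomorphic in $(\mu,t,\varepsilon)$.

\emph{Step 3: matching.} The left half is the mirror image of the right half, with $\mu$ replaced by $-\mu$. The two halves join to an eigenvector when $(1+\beta_0(\mu))(1+\beta_0(-\mu))=1$. The terms $\mp2\mu k$ cancel, so by \eqref{eq:sums} and \eqref{eq:beta} this equation reads
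\[
-2\varepsilon\sum_kw_{0k}+O(a^{-3/2})=0 .
\]
Here $\sum_kw_{0k}=1/(2hx_{1/2}^2)\asymp a^{-3/2}$. By Rouch\'e's theorem there is exactly one root with $|\varepsilon|<a^{1/4}$. It is holomorphic in $(\mu,t)$ and is $O(1)$. For real parameters the root is real and $f$ is positive, so we have found the lowest eigenvalue.

Normalize the eigenvector by $f_{1/2}=1$. Summing $\log(1+\beta_m)$ gives, for $k>0$,
\begin{equation}\label{eq:logf}
\log f_{\pm k}=\pm p_k\mu-q_kt+O(ka^{-3/2}+a^{-1}),
\end{equation}
where
\[
p_k=\sum_{0<m<k}\sum_{k'}2k'w_{mk'},\qquad q_k=\sum_{0<m<k}\sum_{k'}\frac{k'^2}a\,w_{mk'} .
\]
By \eqref{eq:sums}, $0\le p_k,q_k\le Ck/a$. By Lemma~\ref{lem:size}(i) and (iii), $w_{m,m+1/2}\ge c/a^2$ for $m\le a/2$. Hence $p_k,q_k\ge c$ for $k\ge a/2$.

\emph{Step 4: comparison with the full lattice.} All these bounds are uniform in $N$. Let $N\to\infty$ along a subsequence. Montel's theorem gives the extension of the second function, and an eigenvector $y_k\bar f_k$ on the full lattice for which $\bar f$ satisfies the same estimates as $f$. For our original $N$, summing \eqref{eq:W} over $\Lambda_L$ gives
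\[
\mathcal D\sum_kx_ky_kf_k\bar f_k=hx_{N-1/2}\,y_{N+1/2}\bigl(f_{N-1/2}\bar f_{N+1/2}+f_{-N+1/2}\bar f_{-N-1/2}\bigr).
\]
At $\mu=t=0$ we have $f=\bar f=1$ and $\mathcal D=D$. In general $f_k\bar f_k=e^{O(|k|/a)}$. By Lemma~\ref{lem:size}, $x_ky_k\le Ca^{-1/2}e^{-c|k|/\sqrt a}$ and $\sum_kx_ky_k\asymp1$. So the sum on the left is $(1+O(a^{-1/2}))\sum_kx_ky_k$. Both claims now follow from \eqref{eq:logf}.
\end{proof}

\begin{lemma}\label{lem:band}
\begin{enumerate}
\item[(i)] As $a\to\infty$, $\bar E(\mu,h)=\mathrm{const}+\frac\gamma2(\cos2\pi\mu+o(1))$ uniformly for complex $|\mu|\le1$, where the constant does not depend on $\mu$.
\item[(ii)] For $0<\mu<\frac12$, the difference $\bar E(\mu,h)-\bar E(0,h)$ is nondecreasing in $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:shape}, $\bar E$ extends to an even, $1$-periodic holomorphic function on $|\operatorname{Im}\mu|<R-1$. So $\bar E=F(\cos2\pi\mu)$, with $F$ holomorphic in the disc of radius $\varrho=\sinh2\pi(R-1)$. By \eqref{eq:hill}, $\Gamma_h(F(z))=-z$, so $F$ is injective. Koebe's distortion theorem gives $F(z)=F(0)+F'(0)(z+O(1/\varrho))$ on bounded sets. Finally $F(1)-F(-1)=\gamma$, and $R$ can be taken arbitrarily large as $a\to\infty$.

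(ii) By \eqref{eq:FH}, we need $\tau_\infty(\nu,h)\le\tau_\infty(\frac12,h)$ for $0<\nu<\frac12$. Let $\psi$ and $\phi$ be the functions in \eqref{eq:mathieu} for $\nu$ and for $\frac12$. The function $\phi$ is real and even, and it vanishes at $\pm\pi$. Being the lowest antiperiodic eigenfunction, it is also the lowest Dirichlet eigenfunction on $(-\pi,\pi)$, so it is positive there.

The solutions $\psi$ and $\psi^*$ are independent, so $r=|\psi|$ has no zeros. It is even and satisfies $r''+(e(\nu,h)+2h\cos\omega)r\ge0$. Hence
\[
(r'\phi-r\phi')'\ge\bigl(e(\tfrac12,h)-e(\nu,h)\bigr)r\phi\ge0,
\]
and $r/\phi$ is nondecreasing on $[0,\pi)$. Since $r^2$ and $\phi^2$ have the same integral and $\cos\omega$ decreases, $\int_0^\pi(r^2-\phi^2)\cos\omega\,d\omega\le0$, as required.
\end{proof}

\subsection{The Threshold}

\begin{lemma}\label{lem:threshold}
Let $L$ be even and large. For every $h>0$, the function $E_L(\cdot,h)$ has a unique minimizer $\mu_*(h)$ on $[0,\frac12]$. There is an $h_L$ such that $\mu_*(h)=0$ exactly when $h\ge h_L$, and $2\sqrt{h_L}=\ell N+O(1)$.
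\end{lemma}
\begin{proof}
Put $\Theta(z)=z\arsinh z-\sqrt{1+z^2}$, so that $2J(N)=4a+4a\Theta(N/a)$. On $z>0$ this function is increasing, and its zero is $1/\ell\in(1,2)$. Also $\Theta(z)\ge cz$ for $z\ge2$. By \eqref{eq:dlmf} and Lemmas~\ref{lem:size} and \ref{lem:shape}, as $a\to\infty$,
\begin{equation}\label{eq:ratio}
\frac D\gamma\asymp e^{-4a\Theta(N/a)}\quad(a\le N\le2a),\qquad\frac{|\mathcal D|}\gamma\le Ce^{CN/a-cN}=o(1)\quad(N\ge2a).
\end{equation}
Fix a large constant $a_*$, and then take $N$ large in terms of $a_*$.

\emph{Case 1: $a_*\le a\le N$.} Write $s=\mu^2$. Uniformly for complex $|s|\le1$,
\begin{equation}\label{eq:normal}
E_L=\mathrm{const}+\frac\gamma2\cos2\pi\sqrt s+D\cosh p\sqrt s+o(\gamma+D)\qquad(a\to\infty),
\end{equation}
where $D$ is replaced by $0$ if $N\ge2a$. With $v=2\pi\sqrt s$, the second derivative of $\cos2\pi\sqrt s$ is $4\pi^4(\sin v-v\cos v)/v^3$, which is at least $c$ on $0\le s\le\frac14$. That of $\cosh p\sqrt s$ is at least $p^4/12$. By Cauchy's estimates, $E_L$ is strictly convex in $s\in[0,\frac14]$. So the minimizer is unique, and it is $0$ exactly when
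\[
G(h):=\partial_sE_L\big|_{s=0}=-\pi^2\gamma+\tfrac12p^2D+o(\gamma+D)
\]
is nonnegative.

By \eqref{eq:ratio}, $G<0$ for $a_*\le a\le N/2$, and $G>0$ at $a=N$. For $N/2\le a\le N$, write $G=\partial_s\bar E+\partial_sD_L$ at $s=0$. The first term is nondecreasing in $h$ by Lemma~\ref{lem:band}(ii). The second is strictly increasing, because \eqref{eq:cosh} and Cauchy's estimates give
\[
\partial_t\partial_sD_L\bigl(\sqrt s,\tfrac h{1+t/a}\bigr)\Big|_{s=t=0}=D\bigl(-\tfrac12qp^2+O(a^{-1/2})\bigr)<0 .
\]
Thus $G$ has exactly one zero $h_L$ in this case. There $D\asymp\gamma$, so $\Theta(N/a)=O(1/a)$, and $a=\ell N+O(1)$.

\emph{Case 2: $a>N$.} Apply \eqref{eq:normal} to the length $L'=2\lceil a\rceil>L$. For this length $\gamma=o(D)$, since $\Theta(1)<0$. So $E_{L'}$ is strictly increasing on $[0,\frac12]$. By Lemma~\ref{lem:griffiths}, so is $E_L$, and $\mu_*=0$.

\emph{Case 3: $a\le a_*$.} We include $h=0$, where $\bar E=(\mu-\frac12)^2$ on $[0,1]$, so that $h$ ranges over a compact interval. On $[0,\frac12]$ the only minimizer of $\bar E$ is $\frac12$, and $\partial_\mu^2\bar E>0$ there. By Dini's theorem, $E_L\to\bar E$ uniformly in $(\mu,h)$. Hence the minimizers of $E_L$ tend to $\frac12$, uniformly in $h$.

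At $\mu=\frac12$, the gap above $\bar E$ is bounded below uniformly in $h$. By the min-max principle, so is the gap above $E_L$ for large $L$. The operator $\operatorname{diag}(k-\frac12)$ is relatively bounded with respect to $H$, uniformly in $L$ and $h$. Therefore $E_L$ is holomorphic and uniformly bounded in a fixed disc about $\frac12$ \cite[Ch.~VII]{Kat76}. By Vitali's theorem, its second derivative converges to that of $\bar E$ near $\frac12$, uniformly in $h$. So for large $L$ all minimizers lie in a fixed interval on which $E_L$ is strictly convex. The minimizer is unique and nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even} for large $L$]
By uniqueness, $\mu_*$ is continuous, and hence so is $\tau_*(h)=\tau_L(\mu_*(h),h)$. The number $-2\tau_*(h)$ is a supergradient of the concave function $h\mapsto\min_\mu E_L(\mu,h)$, so $\tau_*$ is nondecreasing. As $h\to0$ we have $\mu_*\to\frac12$ and $\tau_*\to0$. As $h\to\infty$ we have $\tau_*\to\alpha_L$.

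Given an admissible $\sigma$, choose $h$ with $\tau_*(h)=\alpha$. For every other $\mu\in[0,\frac12]$, Lemma~\ref{lem:dual} gives
\[
V_L(\mu)\ge E_L(\mu,h)+2h\alpha>E_L(\mu_*(h),h)+2h\alpha=V_L(\mu_*(h)).
\]
So $\mu_*(h)$ is the only minimizer in Theorem~\ref{thm:main}(b). Define $\sigma_L^2=\tau_*(h_L)^{-2}-1$. If $\sigma\le\sigma_L$, we can take $h\ge h_L$, and the optimizer is symmetric. If $\sigma>\sigma_L$, then $h<h_L$. The optimizer then has a nonzero center and differs from its mirror image. This proves (a) and (b).

To estimate $\sigma_L$, let $a=2\sqrt{h_L}$. For $|h-h_L|\le a$, both $\gamma$ and $D$ are exponentially small in $a$. So by \eqref{eq:dlmf},
\[
E_L(0,h)=-2h+\sqrt h-\tfrac1{16}+O(a^{-1}).
\]
By concavity, the derivative at $h_L$ lies between the difference quotients with steps $\pm a$. This gives $2(1-\tau_*(h_L))=1/a+O(a^{-2})$. Hence $\sigma_L^2=1/a+O(a^{-2})=2/(\ell L)+O(L^{-2})$. In particular, $\sigma_L$ is admissible.
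\end{proof}

\section{Proof of Theorem \ref{thm:bounds}}

Write $\kappa=1-\alpha$. Then $\sigma^2\ge2\kappa$, and $\sigma^2=2\kappa(1+\frac32\kappa+O(\kappa^2))$ as $\kappa\to0$. With the choice $a=1/(2\kappa)$, \eqref{eq:dlmf} gives
\begin{equation}\label{eq:choice}
e(0,h)+2h\alpha=\frac1{8\kappa}-\frac1{16}+O(\kappa).
\end{equation}

\subsection{Lower Bound \eqref{eq:lower}}

Let $T(\alpha)$ be the optimal value of \eqref{eq:P} for $L=\infty$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}, $T(\alpha)=\max_h(e(0,h)+2h\alpha)$, so $T$ is convex. We must show that $T>T_0$ on $(0,1)$, where
\[
T_0(\alpha)=\frac{\alpha^2}{2(1-\alpha^4)} .
\]
We have $T_0(0)=0$ and $T_0=\frac1{8\kappa}-\frac1{16}+O(\kappa)$. So $\liminf(T-T_0)\ge0$ at both endpoints. If the claim fails, $T-T_0$ has a nonpositive minimum at an interior point $\alpha$. Then $\lambda=T_0'(\alpha)$ is a subgradient of $T$ there. Hence the maximally compact sequence at $\alpha$ is the ground state for $2h=\lambda$, with eigenvalue $E=T-\lambda\alpha$.

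Its spectrum $X$ is real. By \eqref{eq:mathieu}, $\rho=X^2$ satisfies $\rho'''+4(E+\lambda\cos\omega)\rho'-2\lambda\rho\sin\omega=0$. Multiplying by $\sin\omega$ and integrating gives
\[
(1-4E)\alpha=\lambda(1+3m_2),\qquad m_2=\frac1{2\pi}\int_{-\pi}^\pi\rho\cos2\omega\,d\omega .
\]
Put $z=\alpha^2$. Using $T\le T_0$ and $\lambda=\alpha(1+z^2)/(1-z^2)^2$, we obtain
\[
3(m_2-z^2)\ge4z-1-3z^2+\frac{(1-2z-z^2)(1-z^2)}{1+z^2}=\frac{2z(1-z)^3}{1+z^2}>0 .
\]
On the other hand, $\alpha=-\frac1\pi\int_{-\pi}^\pi XX'\sin\omega\,d\omega$, so the Cauchy--Schwarz inequality gives $z\le2T(1-m_2)<2T(1-z^2)$. This means $T>T_0$, a contradiction.\qed

\subsection{Asymptotic Formula \eqref{eq:etaL}}

The infimum is nonincreasing in $L$, so it suffices to treat $L=2N$. Put
\[
u=\frac{2N^2}a=\frac{L^2}{2a},\qquad u_0=2\log L+\tfrac12\log\log L .
\]
We must show that the infimum is $\frac14+(u_0+O(1))/(4L^2)$. If $2\le u\le C\log L$, then $2J(N)=u+o(1)$, and Lemma~\ref{lem:size}(iv) gives
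\begin{equation}\label{eq:Du}
D/a\asymp\sqrt u\,e^{-u}.
\end{equation}
At $u=u_0$ the right side is comparable to $L^{-2}$.

\emph{Upper bound.} Take $u=u_0$, so that $D=o(1)$. Let $x$ be the ground state on $\Lambda_L$ at $\mu=0$, and let $\kappa=1-\tau(x)$. By \eqref{eq:dlmf},
\[
S:=\Dn+\tfrac12a^2\kappa=E_L(0,h)+2h=\tfrac a2-\tfrac1{16}+D+O(a^{-1}).
\]
Thus $\kappa=O(1/a)$, and \eqref{eq:bre} gives $2\kappa\Dn\ge\frac14-O(1/a)$. Therefore
\[
(\Dn-\tfrac12a^2\kappa)^2=S^2-2a^2\kappa\Dn=O(a).
\]
It follows that $\kappa=\frac1{2a}+O(a^{-3/2})$ and $2\kappa\Dn\le S^2/a^2$. Hence
\[
\eta_p(x)\le\frac14+\frac1{8a}+\frac Da+O(a^{-3/2})=\frac14+\frac{u_0+O(1)}{4L^2}.
\]

\emph{Lower bound.} It suffices to consider $x$ with $2\le\|x\|_0\le L$ and $\eta_p(x)\le\frac14+L^{-2}\log L$. By \eqref{eq:lower}, $\sigma^2=O(L^{-2}\log L)$, and by feasibility $\sigma\ge\pi/(L+1)$. So the choice $a=1/(2\kappa)$ gives $2\le u\le C\log L$ for large $L$. By Lemma~\ref{lem:griffiths}, $E_L(\mu,h)\ge e(0,h)+D$ for every $\mu$. Theorem~\ref{thm:main} and Lemma~\ref{lem:dual} then give $\Dn\ge e(0,h)+2h\alpha+D$. By \eqref{eq:choice} and \eqref{eq:Du},
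\[
\eta_p(x)\ge\frac14+\frac1{8a}+\frac Da-O(a^{-2})\ge\frac14+\frac u{4L^2}+c\sqrt u\,e^{-u}-o(L^{-2}).
\]
If $u\ge u_0$, we are done. If $u=u_0-v$ with $v>0$, then $\sqrt u\,e^{-u}\ge cL^{-2}e^{v/2}$, because $\sqrt u\,e^{-u/2}$ decreases for $u\ge2$. Since $ce^{v/2}-v/4$ is bounded below, the claim follows in this case too.\qed

\section{An Explicit Case: Four Taps}\label{sec:four}

We complete the proof of Theorem~\ref{thm:even} by treating $L=4$. Fix $h$, and let $E_*$ be the minimum of $E_4(\cdot,h)$ on $[0,\frac12]$. With $s=\mu^2$ and $v=s+\frac14-E_*$,
\[
Q(s):=\det(H-E_*I)=(v^2-s-h^2)\bigl((v+2)^2-9s\bigr)-2h^2\bigl(v(v+2)+3s\bigr)+h^4 .
\]
For $0\le s\le\frac14$ we have $H-E_*I\succeq0$. So $Q\ge0$, and the central $2\times2$ minor gives $v^2\ge h^2$. Hence
\[
\tfrac12Q''(s)=6v^2-8v+9-10s-3h^2\ge3v^2-8v+\tfrac{13}2>0 .
\]
Thus $Q$ has only one zero in $[0,\frac14]$. The minimizer $\mu_*(h)$ is therefore unique and continuous in $h$.

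At $\mu=0$ the ground state is proportional to $(r,1,1,r)$. Here $h=2r/(1-r-r^2)$ increases from $0$ to $\infty$ with $r$, and $E_4(0,h)=\frac14-h(1+r)$. The slope $G(h)=\partial_sE_4|_{s=0}$ has the sign of $Q'(0)$ computed with $E_4(0,h)$ in place of $E_*$. After removing a positive factor, this is the sign of
\[
9r^6+27r^5+15r^4-8r^3-5r^2+5r-1 .
\]
The polynomial is strictly increasing for $r>0$, because $10r-135r^4<2$ and $24r^2-60r^3<1$. So $G$ has a single zero $h_4$, which corresponds to $r=0.2895\ldots$

The set $\{h:\mu_*(h)=0\}$ is closed and contains no $h<h_4$. It contains all large $h$, since $M_4(\mu,h)=O(\mu/h)$. At any boundary point of this set, positive critical points of $E_4$ tend to $0$, which forces $G=0$. Hence the set is $[h_4,\infty)$. The argument following Lemma~\ref{lem:threshold} now gives (a) and (b), with
\[
\sigma_4^2=\Bigl(\frac{2(1+r^2)}{1+2r}\Bigr)^2-1=0.884\ldots>\tan^2\frac\pi5 .
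\]

\section{Conclusion}

Maximally compact sequences of any length can be found by semi-definite programming, provided that the time center is treated as part of the problem. For odd lengths the center is the middle tap, and linear phase comes for free. For large even lengths, linear phase is optimal only while the product of length and frequency spread stays below a threshold that tends to $2/\ell\approx3.018$. The best window with $L$ taps exceeds Heisenberg's bound by about $\log L/(2L^2)$. We expect a single transition for every even $L\ge4$; this remains open for the finitely many lengths not covered by Theorem~\ref{thm:even}.

\end{document}
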